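\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sr}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bo}{\mathsf{B}}
\newcommand{\Ro}{\mathsf{R}}
\newcommand{\Io}{\mathsf{I}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\ite}{\mathsf{ite}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\ret}{\mathsf{ret}\;}
\newcommand{\smp}{\mathsf{smp}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\Skip}{\mathsf{skip}}
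\newcommand{\CGO}{\mathsf{CGO}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\ax}[1]{\textsf{\textbf{#1}}}
\newcommand{\br}[3]{#1\mathbin{?}#2:#3}
\newcommand{\peq}{\approx_{\mathrm{post}}}
\newcommand{\mask}{\mathbin{\triangleright}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}

\title{A Complete Diagrammatic Calculus for Gaussian Mixtures\\ with Exact Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We axiomatise conditional Gaussian mixtures with exact conditioning. Boolean and real variables may be observed anywhere in a circuit, including under a random branch, and the observations may be degenerate, redundant or inconsistent. An observation is interpreted as a Gaussian measurement whose width tends to zero. We give equations of bounded size that are sound and complete for contextual equivalence. One further family of equations gives completeness for equality of posteriors in all contexts. The theory uses auxiliary generators, among them infinitesimal weights of fractional order, and we prove that no bounded axiomatisation exists if conditioning is the only new generator. For the conditioning-free calculus of Torres-Ruiz, Piedeleu, Silva and Zanasi, the same method removes the axiom schemes that range over arbitrary circuits.
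\end{abstract}

\section{Introduction}\label{sec:intro}

A probabilistic model is usually built in order to be confronted with data. For models that combine discrete and Gaussian variables, such as Gaussian mixtures and conditional linear Gaussian networks, there are well-established algorithms that compute a posterior from observed values~\cite{LJ}. It is harder to say when two \emph{parts} of such models, each containing observations, can replace one another without changing any inference. This is the question that an equational theory should answer.

Torres-Ruiz, Piedeleu, Silva and Zanasi~\cite{TPSZ} answered it for models without observations. They introduced string diagrams for conditional Gaussian mixtures and proved a completeness theorem for them. Adding conditioning is the first of the two problems that they leave open. For each sort of variable on its own, conditioning has been axiomatised: for Boolean variables by the same four authors~\cite{PTSZ}, and for Gaussian variables by Stein and Staton~\cite{SS}, in Graphical Quadratic Algebra~\cite{GQA}, and by Booth, Carette and Comfort~\cite{BCC}.

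These theories cannot simply be combined. They ignore normalising constants, whereas in a mixture the normalising constant of a component determines its posterior weight. For a real observation this constant should be a density, but densities on subspaces of different dimensions are not comparable. If a component observes the same quantity twice, there is no density at all. Such cases cannot be excluded from a compositional syntax, because copying a wire already creates them.

We therefore read the observation $x=0$ as the instruction to accept the current run with probability $e^{-x^2/2\eps^2}$, and let $\eps$ tend to zero. A closed circuit then has a \emph{value}, the leading term of its acceptance probability. A circuit with outputs has a \emph{posterior}, which is a regular conditional distribution in the usual situation where a generative model is conditioned on some of its outputs. Our results are as follows.
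\begin{itemize}
\item We give a theory $\CGO$ which proves two circuits equal if and only if they have the same value in every context (Theorem~\ref{thm:complete}). One more family of equations captures equality of posteriors in every context (Theorem~\ref{thm:post}). There is no restriction on the circuits. Both equivalences are decidable when the parameters are algebraic (Corollary~\ref{cor:decide}).
\item The theory is \emph{bounded}: it consists of finitely many families of equations, indexed only by real parameters. By contrast, the axioms E4 and E5 of~\cite{TPSZ} are schemes over arbitrary circuits. We also give a bounded axiomatisation of the language of~\cite{TPSZ} itself, and of its extension by Boolean and noisy observations (Theorem~\ref{thm:fragments}).
\item $\CGO$ uses three kinds of auxiliary generator. Some such addition is unavoidable: if exact conditioning is the only generator added to those of~\cite{TPSZ}, no bounded theory is sound and complete (Theorem~\ref{thm:lower}).
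\end{itemize}

The main difficulty is that mixtures are no longer determined by a list of Gaussian parameters. An observation leaves infinitesimal noise behind, which a later observation can detect. Moreover, one component can be negligible next to another in every context, and must then be removable. Our normal form describes each component at two scales, and says exactly which components absorb which.

Several ingredients come from earlier work. Jacobs~\cite{Jacobs} treats probability-zero observations as limits and computes with leading terms; lexicographic likelihood weighting~\cite{Wu} is a precursor. Saad~\cite{Saad} shows that limits need not give conditional distributions in general languages, which is why we prove Proposition~\ref{prop:disint}. These three papers do not give axiomatisations. Rotation invariance as an axiom for Gaussians is taken from~\cite{SS,GQA}. Sums of diagrams appear in probabilistic tape diagrams~\cite{BC}, where they come from a second monoidal product, and in the ZX-calculus~\cite{JPV}, where they are defined by control, as they are here. Our guarded axioms are close in spirit to controlled props~\cite{DP,HKL}. Our lower bound uses an alternative interpretation that validates all small equations, a method used for quantum circuits in~\cite{CDP}.

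\medskip
\noindent\textbf{Outline.} Section~\ref{sec:background} collects the analytic background. Sections~\ref{sec:syntax} and~\ref{sec:semantics} define circuits and their semantics. Section~\ref{sec:theory} presents the theory, and Section~\ref{sec:complete} proves it complete. Section~\ref{sec:bounded} treats the fragments and the lower bound, and Section~\ref{sec:conclusions} lists open problems. Proofs that are not in the main text are in the appendices.

\section{Background on Kernels and Gaussian Integrals}\label{sec:background}

\subsection{Kernels}

A \emph{kernel} from $X$ to $Y$ assigns measurably to each $x\in X$ a measure on $Y$. We require the total masses to be bounded, but not to equal one. Kernels compose by integration and form a symmetric monoidal category (SMC) under products of measures. A \emph{Gaussian map} is a kernel $x\mapsto\mathcal N(Ax+a,\Sigma)$, where $\Sigma$ may be singular. Write $\B=\{\top,\bot\}$. A \emph{conditional Gaussian mixture} (CG-mixture) is a kernel from $\B^p\times\R^m$ to $\B^q\times\R^n$ which, for each Boolean input, is a finite convex combination of kernels $\delta_b\otimes g$ with $g$ a Gaussian map~\cite{TPSZ}.

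We write $\vec F$ for the linear part of an affine map $F$, and $G^+$ for the pseudoinverse of a matrix $G$. Integrals over an affine subspace are taken with respect to its Lebesgue measure, which for a single point is the unit mass.

\subsection{Leading terms}

Let $\Sr=\{0\}\cup\{\kappa\eps^r:\kappa>0,\ r\in\R\}$. The \emph{order} of $\kappa\eps^r$ is $r$, and $\ord 0=\infty$. Multiplication is that of monomials. Addition keeps the term of smaller order, and adds the coefficients when the orders agree. Thus $\Sr$ is a commutative semiring which contains $\R_{\ge0}$, and its non-zero elements are invertible.

A function $Z\colon(0,1]\to\R_{\geq 0}$ has \emph{leading term} $\kappa\eps^r$ if $Z(\eps)/\kappa\eps^r\to1$ as $\eps\to0$. It has leading term $0$ if $Z(\eps)=O(\eps^r)$ for every $r$. Taking leading terms preserves sums and products.

\subsection{Gaussian integrals}

The first lemma is Laplace's method for quadratic exponents. Until Section~\ref{sec:bounded}, all the rates $r_j$ will be $1$.

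\begin{lemma}\label{lem:laplace}
Let $P=(P_1,\dots,P_J)$ and $Q$ be affine maps on $\R^N$ with $\ker\vec P\cap\ker\vec Q=0$. Let $r_1,\dots,r_J>0$ and $M=P^{-1}(0)$. For a bounded continuous function $g$, put
\[
I_g(\eps)=\int g(v)\exp\Big(-\tfrac12\sum_j\eps^{-2r_j}P_j(v)^2-\tfrac12|Q(v)|^2\Big)\,dv .
\]
If $M=\emptyset$, then $I_1$ has leading term $0$. Otherwise
\[
I_g(\eps)=\kappa\eps^\omega\Big(\int_M g\,e^{-|Q|^2/2}+o(1)\Big).
\]
Here $\kappa>0$ depends only on $\vec P$ and the rates, and $\omega$ is the largest value of $\sum_{j\in B}r_j$ over the sets $B$ of rows that form a basis of the row space of $\vec P$.
\end{lemma}

The second lemma extends the classical identifiability of Gaussian mixtures~\cite{YS} to the degenerate and improper cases that we need.

\begin{lemma}\label{lem:indep}
\begin{enumerate}
\item[(i)] Let $\varphi_1,\dots,\varphi_k$ be distinct polynomial functions on a non-empty affine space $L$, each with minimum $0$. The functions $e^{-\varphi_i/2}$ are linearly independent on every dense subset of $L$.
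\item[(ii)] Let $(W_i,\psi_i)$ be finitely many distinct pairs, where $W_i\subseteq\R^N$ is a linear subspace and $\psi_i$ is a positive semi-definite quadratic form on $W_i$. The functions
\[
\Phi_{W_i,\psi_i}(T)=\int_{W_i}e^{-(\psi_i(w)+|Tw|^2)/2}\,dw
\]
of an invertible $N\times N$ matrix $T$ are linearly independent.
\end{enumerate}
\end{lemma}

\section{String diagrammatic syntax}\label{sec:syntax}

\emph{Circuits} are the morphisms of the free strict SMC on two colours $\Bo,\Ro$, with unit $\Io$, and on the following generators.
\begin{itemize}
\item \emph{Deterministic generators:} copy and discard for each colour; the Boolean operations $\top,\neg,\wedge$; the real operations $0$, $1$, $+$ and multiplication by $k\in\R$; and if-then-else, $\ite\colon\Bo\Ro\Ro\to\Ro$.
\item \emph{Samplers:} $\flip_p\colon\Io\to\Bo$ for $p\in[0,1)$, and $\NN_0,\NN_1\colon\Io\to\Ro$. We also write $\flip_1$ for $\top$.
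\item \emph{Effects:} $\obs_0,\obs_1\colon\Ro\to\Io$, and $\wt_s\colon\Bo\to\Io$ for $s\in\Sr$.
\end{itemize}
The deterministic generators, $\flip_p$ and the standard Gaussian $\NN_0$ are the generators of~\cite{TPSZ}. We call the circuits built from them \emph{generative}. The effect $\obs_1$ is exact conditioning on the value $0$, and a circuit is \emph{basic} if it uses only $\obs_1$ and the generators of~\cite{TPSZ}. The remaining generators are auxiliary: $\NN_1$ is infinitesimal noise, $\obs_0$ is a noisy observation, and $\wt_s$ multiplies the weight of a run by $s$ when its input is true. Up to symmetries, every circuit has type $\Bo^p\Ro^m\to\Bo^q\Ro^n$.

We write diagrams as programs, as in~\cite{SS}. Samplers have no inputs and effects have no outputs. So, by the laws of SMCs, a circuit consists of a layer of samplers, a deterministic circuit, and a layer of effects. Our axioms for copying and discarding make the deterministic circuit a tuple of terms~\cite{Fox}. A circuit with inputs $x$ is therefore written
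\begin{equation}\label{eq:program}
[\rho\sim\smp;\ \eff(e);\ \ret y],
\end{equation}
where $\smp$ and $\eff$ are lists of samplers and effects, and $e,y$ are tuples of terms in $x$ and $\rho$. The order of the samples and effects is irrelevant, composition is substitution, and unused inputs are discarded. An equation between programs can be applied inside a larger program, with its inputs replaced by any terms that do not involve the samples it binds.

We write $z\sim\NN_i$ and $\obs_i(x)$ also for vectors, meaning one generator per coordinate. The empty program is $\Skip$, the \emph{scalar} $\sca s$ is $\wt_s(\top)$, and $sf$ abbreviates $\sca s\otimes f$. We use $\bot$, $\vee$ and Boolean if-then-else as derived operations. A circuit is \emph{pure} if, apart from scalars, it has no Boolean wires.

\section{Semantics}\label{sec:semantics}

For each $\eps\in(0,1]$ we interpret a circuit $c$ as a kernel $\sem c_\eps$. Deterministic generators denote the evident functions, and $\flip_p$ returns $\top$ with probability $p$. For $i\in\{0,1\}$,
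\[
\sem{\NN_i}_\eps=\mathcal N(0,\eps^{2i}),\qquad
\sem{\obs_i}_\eps(x)=e^{-x^2/2\eps^{2i}},\qquad
\sem{\wt_s}_\eps(\top)=s(\eps),\qquad \sem{\wt_s}_\eps(\bot)=1 .
\]
This assignment extends uniquely to a symmetric monoidal functor. On generative circuits it is the semantics of~\cite{TPSZ}.

\begin{proposition}\label{prop:value}
Let $c$ be a circuit without inputs. The total mass of $\sem c_\eps$ has a leading term $\val(c)\in\Sr$. If $\val(c)\ne0$, the normalisation of $\sem c_\eps$ converges weakly to a CG-mixture $\post(c)$.
\end{proposition}

We call $\val(c)$ the \emph{value} and $\post(c)$ the \emph{posterior} of $c$. If $\val(c)=0$, the observations cannot be satisfied and we set $\post(c)=\mathsf{fail}$. A Boolean $b$ is observed by $\obs_1(\ite(b,0,1))$, so no separate generator is needed for this. For real observations, the limit agrees with conditioning in the sense of measure theory.

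\begin{proposition}\label{prop:disint}
Let $c$ be a generative circuit without inputs, whose outputs are $X$ and a real vector $Y$. Let $c_y$ run $c$, apply $\obs_1(Y-y)$, and return $X$. Then $\val(c_y)\neq0$ for almost every $y$ under the law of $Y$, and $y\mapsto\post(c_y)$ is a regular conditional distribution of $X$ given $Y$.
\end{proposition}

A \emph{context} $C[-]$ is a circuit with one hole.

\begin{definition}
Circuits $c,d$ of the same type are \emph{contextually equivalent}, written $c\approx d$, if $\val(C[c])=\val(C[d])$ for every context $C[-]\colon\Io\to\Io$. They are \emph{posterior equivalent}, written $c\peq d$, if $\post(C[c])=\post(C[d])$ for every context without inputs.
\end{definition}

Both relations are congruences, since contexts compose.

\begin{example}\label{ex:scales}
Consider $\obs_1(x)$, $\obs_1(2x)$ and $[\obs_1(x);\obs_1(x)]$. On input $0$, all three have value $1$. On a standard Gaussian input, their values are $\eps$, $\eps/2$ and $\eps/\sqrt2$. The purely Gaussian theories~\cite{SS,GQA} identify these circuits, but a mixture of the two inputs tells them apart.

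For the same reason, $[z\sim\NN_0;\obs_1(z);\ret z]$ is not equivalent to $\eps[\ret0]$, although both have value $\eps$ and posterior $\delta_0$. Observing the output gives $\eps/\sqrt2$ in the first case and $\eps$ in the second. The first circuit is in fact equivalent to $\eps\NN_1$.
\end{example}

\section{Equational Theory}\label{sec:theory}

The \emph{deterministic axioms} say that copy and discard form commutative comonoids, and that every deterministic generator can be copied and discarded. They also comprise the laws of Boolean algebras, the laws of real vector spaces, and
\begin{gather*}
\ite(\top,x,y)=x,\qquad \ite(\neg b,x,y)=\ite(b,y,x),\qquad \ite(b,x,x)=x,\\
\ite(b\wedge b',x,y)=\ite(b,\ite(b',x,y),y),\qquad \ite(b,kx,ky)=k\,\ite(b,x,y),\\
\ite(b,x+x',y+y')=\ite(b,x,y)+\ite(b,x',y').
\end{gather*}

\begin{lemma}\label{lem:det}
Deterministic circuits that denote the same function are equal under the deterministic axioms.
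\end{lemma}

From now on we use this lemma freely. To state the other axioms we need to run a circuit under a guard. Let $\star$ denote the default value, which is $\bot$ on Boolean wires and $0$ on real wires. Write $b\mask x$ for $\ite(b,x,\star)$, applied coordinatewise to tuples.

\begin{definition}
For a circuit $f$ written as in~\eqref{eq:program} and a fresh Boolean input $b$, the \emph{guarded form} of $f$ is
\[
f^b=[\rho\sim\smp;\ \eff(b\mask e);\ \ret b\mask y].
\]
For $f,g$ of the same type, $\br bfg$ runs $f^b$ and $g^{\neg b}$ on the same input, with separate samples, and combines their outputs by $+$ on real wires and $\vee$ on Boolean wires. We put
\[
f+_pg=[\beta\sim\flip_p;\ \br\beta fg],\qquad f+g=2\,(f+_{1/2}g).
\]
Finally, $f\preceq g$ stands for the family of equations $\eps^rf+g=g$, for all real $r>0$. We write $f\asymp g$ for $f\preceq g$ together with $g\preceq f$.
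\end{definition}

Every effect has weight $1$ at the default value. So $\br bfg$ denotes a true conditional, in which the observations of the other branch are not made, and $\sem{f+g}_\eps=\sem f_\eps+\sem g_\eps$.

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\ax{C1} & [\rho\sim\smp]=\Skip\\
\ax{C2} & [\rho,\rho'\sim\smp;\ \ret\ite(b,\rho,\rho')]=\smp\\
\ax{C3} & \eff(\star)=\Skip\\
\ax{C4} & [\eff(b\mask x);\ \eff(\neg b\mask x)]=\eff(x)\\[4pt]
\ax{W1} & [\sca s;\sca{s'}]=\sca{ss'},\qquad \sca1=\Skip\\
\ax{W2} & [\sca0;\ \ret x]=[\sca0;\ \ret\star]\qquad(x\text{ of either colour})\\
\ax{W3} & [\beta\sim\flip_{1/2};\ \ret\neg\beta]=\flip_{1/2}\\
\ax{W4} & \sca s+\sca{s'}=\sca{s+s'}\\
\ax{W5} & \flip_p=p\,[\ret\top]+(1-p)\,[\ret\bot]\\[4pt]
\ax{G1} & [z_1,z_2\sim\NN_i;\ \ret\Omega(z_1,z_2)]=\NN_i\otimes\NN_i\\
\ax{G2} & \obs_i(\Omega(x_1,x_2))=\obs_i(x_1,x_2)\\
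\ax{G3} & [z\sim\NN_i;\ \obs_i(kz+x);\ \ret z]=[\sca{1/\lambda};\ \obs_i(x/\lambda);\ z\sim\NN_i;\ \ret z/\lambda-kx/\lambda^2]\\
\ax{G4} & \obs_0(k)=\sca{e^{-k^2/2}},\qquad \obs_1(k)=\sca0\quad(k\ne0)\\[4pt]
\ax{X1} & [z\sim\NN_0;\ \obs_1(kz+x);\ \ret z]=[\sca{\eps/k};\ \obs_0(x/k);\ h\sim\NN_1;\ \ret(h-x)/k]\quad(k>0)\\
\ax{X2} & [\obs_1(x);\ z\sim\NN_0;\ \ret z+kx]=[\obs_1(x);\ z\sim\NN_0;\ \ret z]\\[4pt]
\ax{O1} & \obs_1(x)\preceq\Skip\\
\ax{O2} & \obs_0(x)\asymp\Skip\\
\ax{O3} & \NN_1\asymp[\ret0]
\end{array}
\]
\caption{The equations whose guarded forms are axioms of $\CGO$. Here $\smp$ is a single sampler, $\eff$ is a single effect, $i\in\{0,1\}$, $k\in\R$, $\lambda=\sqrt{1+k^2}$, and $\Omega$ is a $2\times2$ orthogonal matrix.}\label{fig:axioms}
\end{figure}

\begin{definition}
The theory $\CGO$ of conditional Gaussian mixtures with observations consists of the deterministic axioms and the equation $f^b=g^b$ for each equation $f=g$ in Figure~\ref{fig:axioms}.
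\end{definition}

Setting the guard to $\top$ recovers the equations of the figure. In the rest of the paper, equality of circuits means derivability in $\CGO$ unless another theory is named.

Axioms \ax{C1}--\ax{C4} let the two branches of a conditional share a sampler or an effect. Axiom \ax{C2} plays the part of the scheme E4 of~\cite{TPSZ}. Axioms \ax{W1}--\ax{W5} describe the arithmetic of weights.

Axioms \ax{G1}--\ax{G4} describe Gaussians at a single scale. The first two extend to orthogonal matrices of any size, because the orthogonal group is generated by transformations of two coordinates. In dimension one we first pad with \ax{C1} or \ax{C3}. Axiom \ax{G3} is Bayes' rule, obtained by completing the square.

Axioms \ax{X1} and \ax{X2} connect the two scales. The first says that observing a standard Gaussian solves for it, up to infinitesimal noise, and charges the density at the solution. The second says that a standard Gaussian hides an infinitesimal shift.

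Axioms \ax{O1}--\ax{O3} compare orders of magnitude. For instance, \ax{O2} says that a noisy observation never changes the order of a value.

\begin{theorem}[Soundness]\label{thm:sound}
If $c=d$ in $\CGO$, then $c\approx d$.
\end{theorem}

\section{Completeness}\label{sec:complete}

The proof has three steps. We first show that circuits can be analysed by cases and added, which reduces the problem to sums of pure circuits. We then normalise each summand and remove those that are absorbed by others. Finally, we show that a small family of contexts determines what remains.

\begin{lemma}\label{lem:cases}
Let $c,d$ be circuits with a Boolean input $b$. If they are equal when $b$ is set to $\top$, and equal when $b$ is set to $\bot$, then $c=d$.
\end{lemma}

\begin{proposition}\label{prop:linear}
The circuits of a given type, modulo $\CGO$, form an $\Sr$-semimodule under $f+g$ and $sf$, and every context is a linear map. The relation $\preceq$ is a preorder preserved by contexts, and $\kappa f\asymp f$ for all real $\kappa>0$.
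\end{proposition}

\begin{example}
Inference is now a calculation. By \ax{W5}, \ax{X1} and \ax{G4},
\[
[\beta\sim\flip_p;\ z\sim\NN_0;\ \obs_1(\ite(\beta,z,2z)-1);\ \ret\beta]
=p\,e^{-1/2}\eps\,[\ret\top]+\tfrac{1-p}2\,e^{-1/8}\eps\,[\ret\bot].
\]
Let $0<p<1$ and replace $2z$ by the constant $1$. The second summand becomes $(1-p)[\ret\bot]$, so the atom wins and the posterior is $\delta_\bot$. Yet the first summand cannot be dropped, since a context may go on to observe that $\beta$ is true.
\end{example}

\begin{definition}\label{def:component}
A \emph{component} of type $\Ro^m\to\Ro^n$ is a circuit
\[
f(x)=[\sca s;\ \obs_1(Px);\ \obs_0(Qx);\ z\sim\NN_0;\ h\sim\NN_1;\ \ret Fx+Gz+Hh],
\]
where $s\ne0$, the maps $P,Q,F$ are affine, the matrices $G,H$ are injective, and $M=P^{-1}(0)$ is non-empty. Let $\pi$ be the orthogonal projection onto $M$, and $\Pi$ the orthogonal projection onto $U=\im G$. We further require
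\begin{equation}\label{eq:side}
Q=Q\pi,\qquad \min_x|Qx|=0,\qquad \Pi F=\Pi F\pi,\qquad \Pi H=0 .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:pure}
Every pure circuit is equal to zero or to a component.
\end{proposition}

A component has one description at the ordinary scale and another at the scale $\eps$. Each consists of a subspace of $\R^{m+n}$ and a quadratic function on it:
\begin{align*}
L&=\{(x,y):x\in M,\ y-Fx\in U\}, & \varphi(x,y)&=|Qx|^2+|G^+(y-Fx)|^2,\\
W&=\{(x,y):y-\vec Fx\in U+\im H\}, & \psi(x,y)&=|\vec Px|^2+|H^+(y-\vec Fx)|^2 .
\end{align*}
We call $L$ the \emph{support} of $f$, the tuple $(L,\varphi,W,\psi)$ its \emph{shape}, and $\hgt f=\ord s+\dim U$ its \emph{height}. Note that $\varphi$ has minimum $0$ on $L$, and that the zero set of $\psi$ in $W$ is the linear subspace parallel to $L$.

\begin{proposition}\label{prop:shape}
The shape of a component determines $|Px|^2$, $|Qx|^2$, $F$, $GG^T$ and $HH^T$. Two components with the same shape and the same scalar are equal.
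\end{proposition}

We say that $f'$ \emph{dominates} $f$ if $L\subseteq L'$ and $\hgt f>\hgt f'$. The next result shows that the three axioms \ax{O1}--\ax{O3} account for every such situation.

\begin{proposition}\label{prop:absorb}
If $f'$ dominates $f$, then $f+f'=f'$.
\end{proposition}

\begin{definition}
A circuit $\Ro^m\to\Ro^n$ is in \emph{normal form} if it is a finite, possibly empty, sum of components with distinct shapes, none of which dominates another.
\end{definition}

\begin{theorem}\label{thm:nf}
For every circuit $c\colon\Bo^p\Ro^m\to\Bo^q\Ro^n$ there are normal forms $c_{a,b}\colon\Ro^m\to\Ro^n$, for $a\in\B^p$ and $b\in\B^q$, such that
\[
c(a,-)=\sum_{b\in\B^q}[\ret b]\otimes c_{a,b}\qquad\text{for every }a\in\B^p.
\]
\end{theorem}

For $a\in\B^p$, $b\in\B^q$, a point $\xi\in\R^{m+n}$ and an invertible matrix $T$, define the \emph{test}
\[
K_{a,b,\xi,T}[c]=[x\sim\NN_0;\ (o,y)\leftarrow c(a,x);\ \obs_1(\ite(o=b,0,1));\ \obs_1(T((x,y)-\xi))].
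\]
When $p=q=0$ we write $K_{\xi,T}$. Varying $\xi$ probes a circuit at the ordinary scale, and varying $T$ probes it at the scale $\eps$.

\begin{proposition}\label{prop:unique}
If two normal forms have the same value in every test $K_{\xi,T}$, then their summands have the same shapes and, shape by shape, the same scalars. In particular they are equal.
\end{proposition}

\begin{theorem}[Completeness]\label{thm:complete}
For circuits $c,d$ of the same type, the following are equivalent:
\begin{enumerate}
\item[(i)] $c=d$ in $\CGO$;
\item[(ii)] $c\approx d$;
\item[(iii)] $c$ and $d$ have the same value in every test.
\end{enumerate}
\end{theorem}
\begin{proof}
Soundness gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) holds by definition. Assume (iii), and take normal forms $c_{a,b}$ and $d_{a,b}$ from Theorem~\ref{thm:nf}. By soundness, $\val K_{a,b,\xi,T}[c]=\val K_{\xi,T}[c_{a,b}]$, and likewise for $d$. Proposition~\ref{prop:unique} gives $c_{a,b}=d_{a,b}$ for all $a,b$. Hence $c(a,-)=d(a,-)$ for every $a$. Applying Lemma~\ref{lem:cases} to each Boolean input in turn gives $c=d$.
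\end{proof}

Tests are basic contexts, so the auxiliary generators add no distinguishing power. Passing from values to posteriors forgets exactly one global scalar.

\begin{theorem}\label{thm:post}
For circuits $c,d$ of the same type, the following are equivalent:
\begin{enumerate}
\item[(i)] $c\peq d$;
\item[(ii)] $c=sd$ in $\CGO$ for some $s\ne0$;
\item[(iii)] $c=d$ in $\CGO$ extended by the unguarded equations $\sca s=\Skip$, for $s\ne0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:decide}
Both $\approx$ and $\peq$ are decidable for basic circuits whose parameters are real algebraic numbers.
\end{corollary}

\section{Bounded Axiomatisations}\label{sec:bounded}

The \emph{size} of a circuit is its number of generators plus its number of boundary wires. A theory is \emph{bounded} if the circuits in its axioms have bounded size. The theory $\CGO$ is bounded, and we now ask which smaller signatures admit a bounded theory.

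Call a circuit \emph{soft} if it contains neither $\NN_1$ nor $\obs_1$, and all its weights $\wt_s$ have $s\in\R_{\ge0}$. Soft circuits include the generative ones, Boolean observation $\wt_0(\neg b)$ and noisy observation $\obs_0$. Their kernels do not depend on $\eps$. For generative circuits we use two equations on coins in place of the weight axioms:
\begin{gather}
[\beta\sim\flip_p;\ \ret\neg\beta]=\flip_{1-p},\label{eq:coin1}\\
[\beta\sim\flip_p;\gamma\sim\flip_q;\ \ret(\beta\wedge\gamma,\beta\wedge\neg\gamma)]
=[\beta\sim\flip_{pq};\gamma\sim\flip_{q'};\ \ret(\beta,\neg\beta\wedge\gamma)],\label{eq:coin2}
\end{gather}
where $pq\ne1$ and $q'=p(1-q)/(1-pq)$.

\begin{theorem}\label{thm:fragments}
\begin{enumerate}
\item[(i)] Two soft circuits denote the same kernel if and only if they are equal under those axioms of $\CGO$ whose sides are both soft.
\item[(ii)] Two generative circuits denote the same CG-mixture if and only if they are equal under the deterministic axioms and the guarded forms of \eqref{eq:coin1}, \eqref{eq:coin2} and of the generative instances of \ax{C1}, \ax{C2} and \ax{G1}.
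\end{enumerate}
\end{theorem}

Part (ii) is completeness for the language and semantics of~\cite{TPSZ}, with no scheme over circuits. Adding $\obs_1$ alone makes such a result impossible.

\begin{theorem}\label{thm:lower}
No bounded set of equations between basic circuits is sound and complete for $\approx$ on basic circuits. The same holds for $\peq$.
\end{theorem}

The obstruction is the equation $\NN_1^{\otimes n}+\eps[\ret(0,\dots,0)]=\NN_1^{\otimes n}$, in which a single factor $\eps$ must pay for $n$ comparisons. The theory $\CGO$ derives it by spending $\eps^{1/n}$ on each wire. Basic circuits have only integer orders at their disposal.

\section{Conclusions}\label{sec:conclusions}

We have axiomatised conditional Gaussian mixtures with unrestricted exact conditioning, both with and without the normalising constant. The axioms have bounded size, and this cannot be achieved without auxiliary generators.

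Three questions remain. First, our semantics uses a Gaussian window. Redundant observations are sensitive to this choice: with a sharp window $|x|\le\eps$, repeating an observation would have no effect, but \ax{G2} would fail. We do not know an axiomatisation for that semantics. Second, Graphical Quadratic Algebra has a flat prior, and including it here would appear to need a third scale. Third, we have not addressed the other problem raised in~\cite{TPSZ}, that of mixtures of non-Gaussian families. The proofs of Lemma~\ref{lem:cases} and Proposition~\ref{prop:linear} use no property of Gaussians, so they are available for that purpose.

\appendix

\section{Appendix to Section~\ref{sec:background}}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
Suppose $M=\emptyset$. Then $|P|\ge\eta$ everywhere for some $\eta>0$. With $r=\min_jr_j$ and $\eps\le1$,
\[
I_1(\eps)\le e^{-(\eps^{-2r}-1)\eta^2/2}\int e^{-(|P|^2+|Q|^2)/2}\,dv .
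\]
The integral is finite by the hypothesis on the kernels, so the leading term is $0$.

Otherwise write $v=v_0+u$, with $v_0\in M$ and $u$ in the row space $V$ of $\vec P$. Then $P_j(v)=p_j^Tu$, where $p_j\in V$ is the $j$-th row of $\vec P$. The factor $\exp(-\frac12\sum_j\eps^{-2r_j}(p_j^Tu)^2)$ equals $\Gamma(\eps)$ times the density of a centred Gaussian $\gamma_\eps$ on $V$, where
\[
\Gamma(\eps)=(2\pi)^{\dim V/2}\,{\det}_V\Big(\sum_j\eps^{-2r_j}p_jp_j^T\Big)^{-1/2}.
\]
By the Cauchy--Binet formula, the determinant is a sum over the bases $B$ of positive constants times $\eps^{-2\sum_{j\in B}r_j}$. So $\Gamma$ has a leading term $\kappa\eps^\omega$ as stated. Also $\gamma_\eps\to\delta_0$ weakly. Since $\vec Q$ is injective on $\ker\vec P$, the function
\[
u\mapsto\int_M g(v_0+u)\,e^{-|Q(v_0+u)|^2/2}\,dv_0
\]
is bounded and continuous. Its integral against $\gamma_\eps$ is $I_g(\eps)/\Gamma(\eps)$, and this tends to its value at $0$.
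\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
(i) By continuity, a linear relation on a dense subset holds on all of $L$. The differences $\varphi_i-\varphi_j$ are non-constant for $i\neq j$, since both functions have minimum $0$. Choose a line in $L$ on which they all remain non-constant. Towards one end of the line, each difference tends to $\pm\infty$. So among the terms with non-zero coefficient in a relation, one dominates all the others, which is impossible.

(ii) Suppose $\sum_i\alpha_i\Phi_{W_i,\psi_i}=0$ with all $\alpha_i\ne0$. Let $\nu$ be the signed measure obtained by summing the Lebesgue measures on the $W_i$ with densities $\alpha_ie^{-(\psi_i(w)+|w|^2)/2}$. Then $\int e^{-w^TXw/2}\,d\nu=0$ for all symmetric matrices $X$ near $0$. Differentiating at $X=0$ shows that the moments of $\nu$ of even degree vanish. Those of odd degree vanish by symmetry. Since $\nu$ has Gaussian tails, its Fourier transform is entire, and so $\nu=0$.

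Let $W$ be one of the $W_i$ of largest dimension. The other subspaces meet $W$ in proper subspaces. On the rest of $W$, the equation $\nu=0$ gives $\sum_{W_i=W}\alpha_ie^{-\psi_i/2}=0$ almost everywhere. This contradicts (i).
\end{proof}

\section{Appendix to Section~\ref{sec:semantics}}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
Sum over the finitely many outcomes of the coins. For each outcome the Boolean wires are constant, the weights multiply to an element of $\Sr$, and every real wire is an affine function of the vector $v$ of real samples. The integral over $v$ has the form of Lemma~\ref{lem:laplace}, with all rates $1$:
\begin{itemize}
\item an $\NN_0$-sample $z$ contributes a factor $(2\pi)^{-1/2}$ and the coordinate $z$ of $Q$;
\item an $\NN_1$-sample $h$ contributes a factor $(2\pi)^{-1/2}\eps^{-1}$ and the coordinate $h$ of $P$;
\item the arguments of $\obs_0$ and $\obs_1$ are further coordinates of $Q$ and $P$ respectively.
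\end{itemize}
Each coordinate of $v$ occurs in $P$ or $Q$, so the hypothesis on the kernels holds. The lemma gives a leading term for each outcome, and hence for the sum. It also shows that the normalised measures converge weakly to a convex combination over the outcomes of least order. Each of these contributes a constant Boolean output and an affine image of the Gaussian with density proportional to $e^{-|Q|^2/2}$ on $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disint}]
The law of $(X,Y)$ is a finite sum $\sum_ip_i\mu_i$, where $p_i>0$ and $\mu_i$ is Gaussian with constant Boolean part. Under $\mu_i$, the vector $Y$ has a positive, bounded, continuous density $\rho_i$ on an affine subspace $L_i$. The Gaussian conditional $\mu_i(\cdot\mid y)$ of $X$ is weakly continuous in $y\in L_i$. So for bounded continuous $g$ and $y\in L_i$,
\[
\int g(X)e^{-|Y-y|^2/2\eps^2}\,d\mu_i=(\sqrt{2\pi}\,\eps)^{\dim L_i}\big(\rho_i(y)\,\mu_i(g\mid y)+o(1)\big).
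\]
For $y\notin L_i$ the integral is $O(\eps^r)$ for every $r$.

For $L$ among the $L_i$, let $L^\circ$ be the set of points of $L$ that lie only in those $L_i$ which contain $L$. For $y\in L^\circ$, the terms of least order are those with $L_i=L$. Thus
\[
\post(c_y)=\sum_{L_i=L}p_i\rho_i(y)\,\mu_i(\cdot\mid y)\Big/\sum_{L_i=L}p_i\rho_i(y).
\]
The sets $L^\circ$ are disjoint, and $Y\in L_i^\circ$ almost surely under $\mu_i$. So only the $\mu_i$ with $L_i=L$ give mass to $\{Y\in L^\circ\}$, and the displayed formula is Bayes' rule for them.
\end{proof}

\section{Appendix to Section~\ref{sec:theory}}\label{app:theory}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
A deterministic circuit is a tuple of terms. Boolean terms contain only Boolean variables, and the laws of Boolean algebras are complete for them. On real terms, the axioms show that $b\mask x$ is linear in $x$, and that
\begin{gather*}
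\top\mask x=x,\qquad \bot\mask x=0,\qquad b\mask(b'\mask x)=(b\wedge b')\mask x,\\
\ite(b,x,y)=(b\mask x)+(\neg b\mask y),\qquad x=(b\mask x)+(\neg b\mask x).
\end{gather*}
For a valuation $a$ of the Boolean variables, let $\mu_a$ be the conjunction of the literals that $a$ makes true. Repeated splitting gives $t=\sum_a\mu_a\mask t$ for every real term $t$. Let $t_a$ be the affine term obtained from $t$ by evaluating all its guards at $a$. For each Boolean term $b$, the conjunction $\mu_a\wedge b$ equals $\mu_a$ or $\bot$, according to the value of $b$ at $a$. So induction on $t$ gives $\mu_a\mask t=\mu_a\mask t_a$. Hence $t=\sum_a\mu_a\mask t_a$. By the vector space laws, each $t_a$ is determined up to derivable equality by the function that $t$ denotes.
\end{proof}

We prove a slightly stronger form of soundness, which is needed for Theorem~\ref{thm:lower}. Fix $\delta\ge0$ and allow contexts to use one more effect, $\obs_{1+\delta}$, with weight $\exp(-x^2/2\eps^{2+2\delta})$. The proof of Proposition~\ref{prop:value} still applies, with rates in $\{1,1+\delta\}$. Let $\approx_\delta$ be the congruence defined by equality of values in these contexts. Theorem~\ref{thm:sound} is the case $\delta=0$ of the following lemma.

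\begin{lemma}\label{lem:delta}
Every axiom of $\CGO$ holds for $\approx_\delta$, provided that \ax{O3} is taken only with exponents $r>\delta$.
\end{lemma}
\begin{proof}
When the guard is false, both sides of a guarded equation return the default output with weight $1$. When it is true, they denote the kernels of the unguarded sides.

The deterministic axioms, \ax{C1}--\ax{C4}, \ax{W1}--\ax{W3}, \ax{W5}, \ax{G1}--\ax{G3} and the first equation of \ax{G4} are equalities of kernels for each $\eps$. For \ax{G3} this follows from
\[
z^2+(kz+x)^2=\lambda^2(z+kx/\lambda^2)^2+x^2/\lambda^2 .
\]

The other equations have no Boolean boundary wire apart from the guard. Summing over the coins of the context, we may assume that the guard is true and the context is pure. Axiom \ax{W4} and the second equation of \ax{G4} then equate scalar factors with the same leading term. For the rest we use Lemma~\ref{lem:laplace}. The input $x$ of the hole is an affine function of the samples of the context. The leading term of the integral depends only on $P$, the rates, and the restriction of $|Q|^2$ to $M$.

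\ax{X1}. On the right-hand side substitute $h=kz+x$. The Jacobian $k$, the scalar $\eps/k$ and the factor $\eps^{-1}$ from $\NN_1$ cancel. Both sides now return $z$ and have the same $P$, which includes the coordinate $kz+x$. They differ only in one coordinate of $Q$, which is $z$ on the left and $x/k$ on the right. On $M$ we have $z=-x/k$.

\ax{X2}. On the left-hand side substitute $z-kx$ for $z$. The two sides then differ only in one coordinate of $Q$, by a multiple of $x$. Since $x$ is a coordinate of $P$, it vanishes on $M$.

An equation $\eps^rf+g=g$ holds in a context $C$ if $\val C[f]=0$, or if $r+\ord\val C[f]>\ord\val C[g]$. For \ax{O1} this follows from $\sem{\obs_1}_\eps\le1$. For \ax{O2}, adding a coordinate to $Q$ changes neither $M$ nor $\omega$.

\ax{O3}. Filling the hole with $\NN_1$ instead of $0$ introduces a variable $h$, a row $h$ of $P$ with rate $1$, and a factor of order $-1$. Setting $h=0$ recovers the old system, so $M$ is empty for one if and only if it is empty for the other. The bases that contain the new row are exactly the old bases with this row added. Any other basis can be made to contain the new row by exchanging one row, which lowers the sum of the rates by at most $\delta$. So either both values are $0$, or
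\[
0\le\ord\val C[\NN_1]-\ord\val C[\ret0]\le\delta .\qedhere
\]
\end{proof}

\section{Appendix to Section~\ref{sec:complete}}

\subsection{Cases and sums}

\begin{proof}[Proof of Lemma~\ref{lem:cases}]
We first show that $f=g$ implies $f^b=g^b$. The guarded form of a sequential or parallel composite is the composite of the guarded forms, with the guard shared. Indeed, the two programs have the same samplers and effects, and their terms denote the same functions. So it suffices to consider an axiom. Deterministic axioms are covered by Lemma~\ref{lem:det}. Every other axiom has the form $u^a=v^a$, and guarding it by $b$ gives $u^{a\wedge b}=v^{a\wedge b}$, which is an instance of the same axiom. It follows that $\br bfg$ respects equality in $f$ and $g$.

It remains to show that $c(b,x)=\br b{c(\top,x)}{c(\bot,x)}$. Write
\[
c(b,x)=[\rho\sim\smp;\ \eff(e(b,x,\rho));\ \ret y(b,x,\rho)].
\]
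The conditional draws two copies $\rho,\rho'$ of the samples. Put $\sigma=\ite(b,\rho,\rho')$. By Lemma~\ref{lem:det}, the conditional equals
\[
[\rho,\rho'\sim\smp;\ \eff(b\mask e(b,x,\sigma));\ \eff(\neg b\mask e(b,x,\sigma));\ \ret y(b,x,\sigma)].
\]
Axiom \ax{C4} merges the effects in pairs. Axiom \ax{C2} replaces $\sigma$ by a single list of samples. The result is $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
By \ax{C1} and \ax{C3}, we have $(\br\top fg)=f$ and $(\br\bot fg)=g$. So Lemma~\ref{lem:cases} gives
\[
C[\br\beta fg]=\br\beta{C[f]}{C[g]}
\]
for every context $C$, where $\beta$ is an extra input. Hence contexts distribute over $+_p$ and over $+$. They commute with scalars by the laws of SMCs. In particular $s(f+g)=sf+sg$. Axiom \ax{W1} gives $s(s'f)=(ss')f$ and $1f=f$. Placing \ax{W4} in the context $-\otimes f$ gives $sf+s'f=(s+s')f$.

Addition is commutative, by \ax{W3} and $(\br\beta fg)=(\br{\neg\beta}gf)$. By Lemma~\ref{lem:cases},
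\[
(f+g)+(f'+g')=4\,[\beta,\gamma\sim\flip_{1/2};\ \br\beta{(\br\gamma fg)}{(\br\gamma{f'}{g'})}].
\]
Exchanging $\beta$ and $\gamma$ and applying the lemma again shows that this equals $(f+f')+(g+g')$.

In $0f$, axiom \ax{W2} replaces the outputs and the arguments of the effects of $f$ by defaults. Then \ax{C3} and \ax{C1} remove these effects and all samplers. So $0f$ is a circuit $\mathbf0$ that depends only on the type of $f$, and $f+\mathbf0=1f+0f=f$. Associativity follows:
\[
(f+g)+g'=(f+g)+(\mathbf0+g')=(f+\mathbf0)+(g+g')=f+(g+g').
\]

For real $\kappa,\kappa'>0$ and $r>0$ we have $\kappa\eps^r+\kappa'=\kappa'$ in $\Sr$. This gives $\kappa f\asymp f$, and in particular reflexivity. Contexts preserve $\preceq$ by linearity. Finally, if $\eps^rf+g=g$ and $\eps^{r'}g+g'=g'$, then
\begin{equation}\label{eq:trans}
\eps^{r+r'}f+g'=\eps^{r+r'}f+\eps^{r'}g+g'=\eps^{r'}(\eps^rf+g)+g'=g'.
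\end{equation}
Every positive exponent is a sum of two positive exponents, so $\preceq$ is transitive.
\end{proof}

\subsection{Components}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
Take $k=1$ in \ax{X1}. Setting $x=0$, or discarding the output, gives respectively
\begin{equation}\label{eq:defs}
\NN_1=\eps^{-1}[z\sim\NN_0;\ \obs_1(z);\ \ret z],\qquad
\obs_0(x)=\eps^{-1}[z\sim\NN_0;\ \obs_1(z+x)].
\end{equation}
Call a term of a program \emph{small} if it is an argument of $\obs_1$ or an $\NN_1$-sample. For a small term $u$ and $k\in\R$, we may perform two \emph{shifts}:
\begin{itemize}
\item replace an $\NN_0$-sample $z$ that does not occur in $u$ by $z+ku$ throughout;
\item add $ku$ to the argument of an $\obs_0$.
\end{itemize}
If $u$ is an argument of $\obs_1$, the first shift is \ax{X2}. The second follows from the first after unfolding $\obs_0$ by~\eqref{eq:defs}. If $u$ is an $\NN_1$-sample, unfolding it by~\eqref{eq:defs} makes it an argument of $\obs_1$, and we fold it back after the shift.

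All terms of a pure program are affine. We rewrite it in five steps, collecting scalars by \ax{W1}.

\emph{Step 1.} Suppose that an $\NN_0$-sample $z$ occurs in the arguments of $\obs_1$. By \ax{G2}, rotate these arguments so that $z$ occurs in exactly one of them, as $kz+t$ with $k>0$ and $t$ free of $z$. Apply \ax{X1}. The number of $\NN_0$-samples decreases. So after finitely many repetitions, no $\NN_0$-sample occurs under $\obs_1$.

\emph{Step 2.} Use shifts to remove all $\NN_1$-samples from the arguments of $\obs_0$.

\emph{Step 3.} Suppose that an $\NN_i$-sample occurs under $\obs_i$. Isolate it by \ax{G2} as in Step~1, and apply \ax{G3}. By the previous steps, it occurs in no other effect. The sample that replaces it occurs only in the outputs, and no sample enters the effects. So after finitely many repetitions, the effects involve only the input $x$. The program now has the displayed form of Definition~\ref{def:component}, possibly without the side conditions.

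\emph{Step 4.} If $s=0$, the circuit is zero. If $P$ has no zero, the constant term of $P$ has a non-zero part orthogonal to $\im\vec P$. Rotate by \ax{G2} so that this part is a coordinate. Then \ax{G4} shows that the circuit is zero. Otherwise $x-\pi x=\vec P^+(Px)$ is a linear combination of small terms, and shifts replace $Q$ by $Q\pi$. If this map has no zero, the same rotation splits off a constant coordinate, which \ax{G4} turns into a non-zero scalar. We now have $Q=Q\pi$ and $\min|Qx|=0$.

\emph{Step 5.} Shift $z$ to $z-G^+(\vec F(x-\pi x)+Hh)$. Since $GG^+=\Pi$, this replaces $F$ by $x\mapsto Fx-\Pi\vec F(x-\pi x)$ and $H$ by $(1-\Pi)H$. So~\eqref{eq:side} holds. Finally, rotate $z$ and $h$ by \ax{G1} so that the kernels of $G$ and $H$ are spanned by coordinate vectors, and delete the corresponding samples by \ax{C1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
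The support determines $M$ and $U$, and hence $\pi$ and $\Pi$. For $x\in M$, the function $\varphi(x,\cdot)$ on the fibre of $L$ has the unique minimiser $Fx$ and the minimum $|Qx|^2$. Its quadratic part is $(GG^T)^+$ on $U$. This determines $GG^T$ and the restrictions of $F$ and $|Q|^2$ to $M$. Since $Q=Q\pi$, it determines $|Q|^2$ everywhere.

The fibre of $W$ over $0$ is the orthogonal sum of $U$ and $\im H$. On $\im H$, the form $\psi(0,\cdot)$ is $(HH^T)^+$. This determines $HH^T$. For every $x$, the function $\psi(x,\cdot)$ has minimum $|\vec Px|^2$, attained exactly on $\vec Fx+U$. This determines $|\vec Px|^2$ and $(1-\Pi)\vec F$. We recover the remaining data from
\[
|Px|^2=|\vec P(x-\pi x)|^2,\qquad Fx=F\pi x+(1-\Pi)\vec F(x-\pi x),
\]
where the second equation uses~\eqref{eq:side}.

Two matrices with the same Gram matrix differ by an orthogonal factor, after padding with zeros. Apply this to the augmented matrices of $P$ and $Q$, and to $G^T$ and $H^T$. Padding is allowed by \ax{C3} and \ax{C1}, and the orthogonal factors are removed by \ax{G2} and \ax{G1}.
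\end{proof}

\subsection{Absorption and normalisation}

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
We first derive three rules, in which $x$ is a single real input and $t>0$:
\begin{align}
[\obs_1(x);\ \ret x]&\asymp[\obs_1(x);\ \ret0],\label{eq:r1}\\
[z\sim\NN_0;\ \ret x+tz]&\asymp\NN_0,\label{eq:r2}\\
\eps\,[\ret x]&\preceq\NN_0 .\label{eq:r3}
\end{align}

For~\eqref{eq:r1}, take \ax{G3} with $i=k=1$ and replace both samples by $0$, using \ax{O3}. This gives
\[
[\obs_1(x);\ \ret0]\asymp[\obs_1(x/\sqrt2);\ \ret{-x/2}].
\]
Discarding the output shows that $\obs_1(x)\asymp\obs_1(x/\sqrt2)$. Use this on the right-hand side, and multiply the output by $-2$.

For~\eqref{eq:r2}, take \ax{G3} with $i=0$ and remove the effects by \ax{O2}. This gives $\NN_0\asymp[z\sim\NN_0;\ \ret z/\lambda-kx/\lambda^2]$. If $t<1$, choose $k$ with $\lambda=1/t$ and rescale the input. If $t\ge1$, take the cases $1/2$ and $1/(2t)$ already proved, and multiply their outputs by $2t$. They show that both sides of~\eqref{eq:r2} are related by $\asymp$ to $[z\sim\NN_0;\ \ret2tz]$.

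For~\eqref{eq:r3}, use \ax{O2} and \ax{O3}, then \ax{X1}, then \ax{O1}:
\[
\eps[\ret x]\asymp\eps[\obs_0(-x);\ h\sim\NN_1;\ \ret h+x]=[z\sim\NN_0;\ \obs_1(z-x);\ \ret z]\preceq\NN_0 .
\]

Now let $f'$ dominate $f$, and put $j=\dim U$ and $j'=\dim U'$. The inclusion $L\subseteq L'$ gives $M\subseteq M'$, $U\subseteq U'$, and $Fx-F'x\in U'$ for $x\in M$. An affine map that vanishes on $M$ is a linear function of $P$. So there are matrices $A,A',D$ and an affine map $V$ with
\[
P'=AP,\qquad G=G'D,\qquad F=F'+G'V+A'P,
\]
and the $j'\times j$ matrix $D$ is injective. Use \ax{O2} and \ax{O3}, then \ax{C3} and~\eqref{eq:r1} on each coordinate of $Px$, then \ax{O1}:
\begin{align*}
f&\asymp\eps^{\ord s}\,[\obs_1(Px);\ z\sim\NN_0;\ \ret F'x+G'(Vx+Dz)+A'Px]\\
&\asymp\eps^{\ord s}\,[\obs_1(Px);\ \obs_1(APx);\ z\sim\NN_0;\ \ret F'x+G'(Vx+Dz)]\\
&\preceq\eps^{\ord s}\,[\obs_1(P'x);\ z\sim\NN_0;\ \ret F'x+G'(Vx+Dz)].
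\end{align*}
By the singular value decomposition and \ax{G1}, there are an orthogonal matrix $\Omega$ and $t_1,\dots,t_j>0$ such that, for an input vector $v$,
\[
[z\sim\NN_0;\ \ret v+Dz]=[z\sim\NN_0;\ \ret\Omega(\Omega^Tv+(t_1z_1,\dots,t_jz_j,0,\dots,0))].
\]
Apply~\eqref{eq:r2} to the first $j$ coordinates and~\eqref{eq:r3} to the other $j'-j$, and remove $\Omega$ by \ax{G1}. This gives $\eps^{j'-j}[z\sim\NN_0;\ \ret v+Dz]\preceq\NN_0^{\otimes j'}$. Hence
\begin{equation}\label{eq:chain}
f\preceq\eps^{\ord s+j-j'}[\obs_1(P'x);\ z'\sim\NN_0;\ \ret F'x+G'z']\asymp\eps^{\Delta}f',
\end{equation}
where $\Delta=\hgt f-\hgt f'>0$. The instance $r=\Delta$ reads $\eps^\Delta f+\eps^\Delta f'=\eps^\Delta f'$. Multiply by $\eps^{-\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Fix $a$. By \ax{W5} and linearity, $C[\flip_p]=p\,C[\top]+(1-p)\,C[\bot]$ for every context $C$. By induction on the number of coins, $c(a,-)$ is therefore a linear combination of circuits without coins or Boolean inputs. In such a circuit, every Boolean term is constant and every real term is affine. Each weight is a scalar or disappears by \ax{C3}. So each summand has the form $[\ret b]\otimes f$ with $f$ pure.

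Group the summands by $b$, and apply Proposition~\ref{prop:pure}. Within each group, merge components of the same shape by Proposition~\ref{prop:shape}, adding their scalars. Then delete dominated components one at a time by Proposition~\ref{prop:absorb}.
\end{proof}

\subsection{Uniqueness and its consequences}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
We first compute the value of a test on a component $f$. Write $\xi=(\xi_1,\xi_2)\in\R^m\times\R^n$, and let $j$ and $l$ be the dimensions of $z$ and $h$. The mass of $K_{\xi,T}[f]$ is $s(\eps)(2\pi)^{-(m+j+l)/2}\eps^{-l}$ times the integral over $(x,z,h)$ of
\[
\exp\Big(-\frac{|x|^2+|z|^2+|Qx|^2}2\Big)\,
\exp\Big(-\frac{|h|^2+|Px|^2+|T((x,Fx+Gz+Hh)-\xi)|^2}{2\eps^2}\Big).
\]
If $\xi\notin L$, the second exponent never vanishes, and the value is $0$ by Lemma~\ref{lem:laplace}. If $\xi\in L$, it vanishes at the single point $(\xi_1,G^+(\xi_2-F\xi_1),0)$. Write $(x,z,h)$ as this point plus $\eps(x',z',h')$. The first factor is at most $1$, and tends to $e^{-(|\xi_1|^2+\varphi(\xi))/2}$. The second becomes $e^{-(\psi(w)+|Tw|^2)/2}$, where $w=(x',\vec Fx'+Gz'+Hh')$. The map $(x',z',h')\mapsto w$ is a linear bijection onto $W$, with Jacobian $(\det G^TG\,\det H^TH)^{1/2}$. By dominated convergence,
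\begin{equation}\label{eq:test}
\val K_{\xi,T}[f]=\gamma\,s\,\eps^{m+j}\,e^{-|\xi_1|^2/2}\,e^{-\varphi(\xi)/2}\,\Phi_{W,\psi}(T)\qquad(\xi\in L).
\end{equation}
By Proposition~\ref{prop:shape}, the constant $\gamma>0$ depends only on the shape. The order of~\eqref{eq:test} is $m+\hgt f$.

Now take two normal forms with the same test values. Let $f$ be a summand of the first, with shape $(L,\varphi,W,\psi)$. Let $L^\circ$ be the set of points of $L$ that lie only in those supports, from either normal form, which contain $L$. It is obtained from $L$ by removing finitely many proper affine subspaces, so it is dense in $L$.

For $\xi\in L^\circ$, a summand has non-zero test value exactly when its support contains $L$. In the first normal form, the least height of such a summand is $\hgt f$, because $f$ is not dominated. Comparing orders, the same holds in the second. Comparing coefficients, the sum
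\[
\sum_i\gamma_i\,\kappa_i\,e^{-\varphi_i(\xi)/2}\,\Phi_{W_i,\psi_i}(T)
\]
is the same for both normal forms, for all $\xi\in L^\circ$ and all invertible $T$. Here $i$ ranges over the summands of height $\hgt f$ whose support contains $L$, and $\kappa_i$ is the coefficient of the scalar of the $i$-th summand.

By Lemma~\ref{lem:indep}(ii), the equality persists if we keep only the terms with $(W_i,\psi_i)=(W,\psi)$. The supports of these terms contain $L$ and are parallel to the zero set of $\psi$, so they equal $L$. By Lemma~\ref{lem:indep}(i), the equality persists if we keep only those with $\varphi_i=\varphi$ as well. In the first normal form this leaves just $f$. So the second has a summand with the same shape, height and coefficient as $f$, and hence the same scalar. The argument is symmetric in the two normal forms. They are therefore equal, by Proposition~\ref{prop:shape}.
\end{proof}

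\begin{proof}[Proof of Theorem~\ref{thm:post}]
The implication (ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). The congruence $\peq$ validates $\sca s=\Skip$ for $s\ne0$. By soundness, it is enough to show that it contains $\approx$. Let $e$ be a circuit without inputs. Its posterior is $\mathsf{fail}$ exactly when discarding its outputs gives the value $0$. Otherwise, let $e_{b,t}$ run $e$ and apply $\wt_0(o\ne b)$ and $\obs_0(y-t)$ to its outputs $(o,y)$. The ratio of the masses of $e_{b,t}$ and $e$ tends to
\[
\int\mathbf 1_{o=b}\;e^{-|y-t|^2/2}\,d\post(e).
\]
This limit is determined by $\val(e_{b,t})$ and $\val(e)$. As $b$ and $t$ vary, these integrals determine $\post(e)$, because convolution with a Gaussian is injective on finite measures. Apply this to $e=C[c]$ and $e=C[d]$.

(i)$\Rightarrow$(ii). A test fails on $c$ if and only if it fails on $d$. Let $K,K'$ be tests that do not fail, and put $s=\val K'[c]/\val K[c]$. Consider the context that draws $\beta\sim\flip_{1/2}$, selects the parameters of $K$ or $K'$ by if-then-else according to $\beta$, applies $\wt_s(\beta)$, and returns $\beta$. On $c$, the masses of $\top$ and $\bot$ have leading terms $\frac12s\val K[c]$ and $\frac12\val K'[c]$. So the posterior is a fair coin. The same must be true for $d$, which means that $s\val K[d]=\val K'[d]$.

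Hence there is a single $s_0\ne0$ with $\val K[c]=s_0\val K[d]$ for all tests $K$. Theorem~\ref{thm:complete} gives $c=s_0d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
The normalisation procedure uses linear algebra, square roots and comparisons of heights. It is effective over the real algebraic numbers, and so is the comparison of shapes. The scalars it produces have integer order and coefficients of the form $\sum_i\alpha_ie^{\theta_i}$, with $\alpha_i,\theta_i$ algebraic. Such coefficients are closed under sums and products.

By the Lindemann--Weierstrass theorem~\cite[Theorem~1.4]{Baker}, the exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers. So equality of coefficients is decidable by collecting terms. We can therefore decide whether two families of normal forms have the same shapes and scalars. By cross-multiplication, we can also decide whether their scalars differ by a common non-zero factor. By Proposition~\ref{prop:unique} and Theorems~\ref{thm:complete} and~\ref{thm:post}, these conditions characterise $\approx$ and $\peq$.
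\end{proof}

\section{Appendix to Section~\ref{sec:bounded}}

\begin{proof}[Proof of Theorem~\ref{thm:fragments}]
The axioms of both theories are equalities of kernels, so both are sound. The proof of Lemma~\ref{lem:cases} applies to each theory, since it uses only the samplers and effects of the circuits concerned.

(i) The semimodule laws over $\R_{\ge0}$ are derived with soft axioms. For a soft pure circuit, the proof of Proposition~\ref{prop:pure} needs neither Steps~1 and~2 nor any shift, and so it uses only soft axioms. The resulting components have no $\obs_1$ and no $\NN_1$, and Proposition~\ref{prop:shape} holds for them with soft axioms. Their heights are $\dim U$. Since $L\subseteq L'$ implies $U\subseteq U'$, none dominates another. So the normal forms of Theorem~\ref{thm:nf} are reached with soft axioms. Circuits with the same kernel have the same test values, and we conclude as in Theorem~\ref{thm:complete}.

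(ii) As in Proposition~\ref{prop:linear}, contexts distribute over $+_p$. Lemma~\ref{lem:cases} and \ax{C1} give $f+_1g=f$ and $f+_pf=f$. Equation~\eqref{eq:coin1} gives $f+_pg=g+_{1-p}f$. Compose~\eqref{eq:coin2} with the circuit $(u,v)\mapsto\br uf{(\br vg{g'})}$, and simplify both sides by Lemma~\ref{lem:cases}. This gives
\[
(f+_qg)+_pg'=f+_{pq}(g+_{q'}g').
\]
These are the laws of convex spaces. Under them, an iterated convex combination depends only on the total weight of each of its arguments~\cite{Stone,Fritz}.

We also have $\flip_p=[\ret\top]+_p[\ret\bot]$. So for a generative circuit $c$ and each $a$, the circuit $c(a,-)$ equals a convex combination of circuits
\[
[\ret b]\otimes[z\sim\NN_0;\ \ret Fx+Gz].
\]
By \ax{G1} and \ax{C1}, we may take $G$ injective and merge the terms with the same $(b,F,GG^T)$. For each $b$, the remaining terms of positive weight are components with distinct shapes. As in (i), none dominates another. By Proposition~\ref{prop:unique}, the kernel of $c$ determines their shapes and weights, and hence the data $(F,GG^T)$. So if $c$ and $d$ denote the same kernel, then $c(a,-)=d(a,-)$ for all $a$. Lemma~\ref{lem:cases} gives $c=d$.
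\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathsf T$ be a set of equations between basic circuits of size at most $\nu$, sound for $\peq$. This covers both cases, since $\approx$ is contained in $\peq$. We exhibit basic circuits that are contextually equivalent but not equal in $\mathsf T$.

\emph{Small equations need only large exponents.} Normalise a basic circuit of size at most $\nu$ as in Theorem~\ref{thm:nf}. The components that arise have integer heights, and their matrices have dimensions bounded in terms of $\nu$. Axioms \ax{O1}--\ax{O3} are used only in Proposition~\ref{prop:absorb}, where now $\Delta\ge1$.

The proof of~\eqref{eq:chain} is a chain $f=f_0\preceq f_1\preceq\dots\preceq f_k=\eps^\Delta f'$. Up to equalities that do not use \ax{O1}--\ax{O3}, each step is one of these axioms in a context, or a change of a positive real coefficient. Each of \eqref{eq:r1}--\eqref{eq:r3} takes a bounded number of steps, and is applied a bounded number of times per coordinate. So $k\le N$ for a constant $N$ that depends only on $\nu$. By~\eqref{eq:trans}, it suffices to use each step with the exponent $r=\Delta/k\ge1/N$. Guarding a derivation, as in Lemma~\ref{lem:cases}, does not change the exponents that it uses.

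Let $c=d$ be an axiom of $\mathsf T$. By Theorem~\ref{thm:post} and Proposition~\ref{prop:unique}, the normal forms of $c$ and $d$ agree up to a common scalar $s\ne0$. So $c=sd$ has a derivation in $\CGO$ that uses \ax{O3} only with exponents $r\ge1/N$.

\emph{A model of $\mathsf T$.} Fix $0<\delta<1/N$. Write $c\sim d$ if $c\approx_\delta sd$ for some $s\ne0$, with $\approx_\delta$ as in Appendix~\ref{app:theory}. This relation is a congruence. By Lemma~\ref{lem:delta} it contains the axioms of $\mathsf T$, and hence everything that $\mathsf T$ derives.

\emph{An equation that fails in the model.} Consider the basic circuits
\[
\eta=[z\sim\NN_0;\ \obs_1(z);\ \ret z],\qquad e=[z\sim\NN_0;\ \obs_1(z)].
\]
By~\eqref{eq:defs}, $\eta=\eps\NN_1$ and $e=\sca\eps$. Choose $n$ with $n\delta>1$, let $\vec0$ be the zero vector of $\R^n$, and put
\[
c_n=\eta^{\otimes n}+_{1/2}\big(e^{\otimes(n+1)}\otimes[\ret\vec0]\big),\qquad
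d_n=\eta^{\otimes n}+_{1/2}[\obs_1(1);\ \ret\vec0].
\]
These circuits are basic. Applying \ax{O3} to each wire gives $[\ret\vec0]\preceq\NN_1^{\otimes n}$. Hence
\[
c_n=\tfrac12\eps^n\big(\NN_1^{\otimes n}+\eps[\ret\vec0]\big)=\tfrac12\eps^n\,\NN_1^{\otimes n}=d_n ,
\]
and so $c_n\approx d_n$.

If the outputs are discarded, both circuits have value $\frac12\eps^n$. So $c_n\approx_\delta sd_n$ would force $s=1$. Now apply $\obs_{1+\delta}$ to every output. Each factor $\eta$ contributes order $1+\delta$, so $d_n$ has a value of order $n+n\delta$. The second branch of $c_n$ is unaffected and has order $n+1<n+n\delta$. Thus $c_n\not\sim d_n$, and $\mathsf T$ does not derive $c_n=d_n$.
\end{proof}

\end{document}
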